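\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\theoremstyle{plain}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem*{remI}{Remark}
\newtheorem*{examI}{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\TC}{TC}
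\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\rK}{\widetilde{\mathrm{K}}}
\newcommand{\rTHH}{\overline{\mathrm{THH}}}
\newcommand{\rHH}{\overline{\mathrm{HH}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\can}{\mathrm{can}}

\title{K-theory of cones and Murthy's conjecture in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a weight filtration on the algebraic K-theory of the cone over a regular projective scheme, with graded pieces given by topological Hochschild homology.
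We use it to show that Murthy's conjecture on the Grothendieck group of a normal graded domain fails over every field of positive characteristic, in every dimension at least three.
Over algebraically closed fields this bound is optimal.
We also compute the nonpositive K-groups of almost all reductions of a cone defined over a number field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parindent}{0em}
\parskip 0.6em

\section*{Introduction}

A \emph{normal graded domain} over a field $k$ is a finitely generated, integrally closed domain $R=\bigoplus_{t\ge 0}R_t$ with $R_0=k$.
The following conjecture appears in Bass's list of problems \cite{Bass}.

\begin{conjecture}[Murthy]
For every normal graded domain $R$ over a field, the rank map $\K_0(R)\to\bZ$ is bijective.
\end{conjecture}

It is true for normal monoid algebras \cite{Anderson,Gubeladze}.
Over $\bC$ it fails already in dimension two, by examples of Bloch and Srinivas (see \cite{Srinivas}).
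In contrast, Srinivas proved it in dimension two over algebraically closed fields of characteristic $p>0$ \cite{Srinivas}.
We settle the higher dimensional case in characteristic $p$.
Write $\rK(R)$ for the fibre of $\K(R)\to\K(R_0)$, so that $\K_0(R)=\bZ\oplus\rK_0(R)$.

\begin{thmX}[Murthy's conjecture]\label{thm:murthy}
Let $k$ be a field of characteristic $p>0$, and let $R$ be the homogeneous coordinate ring of a smooth cubic surface in $\bP^3_k$.
\begin{enumerate}
\item If $p\ne2$, then $\rK_0(R)\simeq k^5$.
\item If $p=2$, then $\rK_0(R)$ surjects onto $k^4$. If $k$ is perfect, the kernel is isomorphic to $k$.
\end{enumerate}
Murthy's conjecture therefore fails over $k$ in every dimension $\ge3$.
\end{thmX}

\begin{examI}
For $q$ prime to $3$, the group $\rK_0$ of the ring $\bF_q[x,y,z,w]/(x^3+y^3+z^3+w^3)$ has order $q^5$.
There are also factorial counterexamples (Example~\ref{exam:factorial}), and two-dimensional ones over every imperfect field (Example~\ref{exam:imperfect}).
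\end{examI}

Theorem~\ref{thm:murthy} is deduced from a description of the whole K-theory spectrum of a cone, which is valid in any characteristic, including mixed.
For an ample line bundle $L$ on a projective scheme $X$, put
\[ R(X,L)=\bigoplus_{t\ge0}H^0(X,L^t). \]
Let $\THH(R)(t)$ be the part of weight $t$ in the topological Hochschild homology of a graded ring $R$.
It has an action of the circle group $\bT$.
Let $\THH(X;L^t)$ be the topological Hochschild homology of $X$ with coefficients in $L^t$.
It has an action of the cyclic group $C_t$.

\begin{thmX}[Weight filtration]\label{thm:filtration}
Let $X$ be a regular scheme, projective over a noetherian ring, let $L$ be an ample line bundle on $X$, and let $R=R(X,L)$.
Then $\rK(R)$ has a complete decreasing filtration, indexed by the integers $t\ge1$, with
\[ \gr^t\rK(R)\simeq\Cofib\big(\THH(R)(t)_{h\bT}\to\THH(X;L^t)_{hC_t}\big). \]
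If $X$ is a $\bQ$-scheme, the filtration splits.
If $X$ is an $\bF_p$-scheme, $\rK(R)$ is a product of filtered spectra indexed by the integers $m\ge1$ prime to $p$, where the $m$th factor carries the graded pieces of weights $m,mp,mp^2,\dots$.
\end{thmX}

For cones over smooth varieties this gives a corrected form of the conjecture.
We call a line bundle $M$ on a smooth projective $k$-variety $X$ \emph{negligible} if the Hochschild homology $\HH(X/k;M)$ is connective and its $\pi_0$ injects into $H^0(X,M)$.
It is enough for this that $H^q(X,\Omega^j_{X/k}\otimes M)=0$ whenever $q\ge\max(j,1)$.

\begin{thmX}[Vanishing criterion]\label{thm:criterion}
Let $X$ be a smooth projective variety over a field and $L$ an ample line bundle.
The following conditions are equivalent:
\begin{enumerate}
\item For every $t\ge1$ and $i\le0$, the group $\rK_i(R(X,L^t))$ vanishes.
\item For every $t\ge1$, the line bundle $L^t$ is negligible.
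\end{enumerate}
\end{thmX}

\begin{examI}
Murthy's conjecture holds, over any field, for cones over varieties satisfying Bott vanishing.
This includes all cones over abelian varieties.
\end{examI}

Finally we compare characteristic zero with characteristic $p$.
The two answers can differ for arbitrarily large $p$.
Let $X$ be a smooth projective variety over a number field $F$, with an ample line bundle $L$.
Write $(X_\fp,L_\fp)$ for the reduction at a prime $\fp$ of $F$, and $k(\fp)$ for the residue field.
For $i\le0$, put
\[ h_i=\sum_{t\ge1}\sum_{q\ge1}\dim_F H^q(X,\Omega^{q+i}_{X/F}\otimes L^t). \]

\begin{thmX}[Reduction modulo $p$]\label{thm:reduction}
For all $i\le0$ and all but finitely many $\fp$, there are isomorphisms
\[ \rK_i(R(X,L))\simeq F^{h_i},\qquad
   \rK_i(R(X_\fp,L_\fp))\simeq k(\fp)^{h_i+h_{i-2}+h_{i-4}+\cdots}. \]
\end{thmX}

\begin{examI}
If $X$ has positive even dimension and ample canonical bundle, then the canonical ring of $X_\fp$ violates Murthy's conjecture for almost all $\fp$.
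This can happen even though the canonical ring of $X$ satisfies it (Example~\ref{exam:ball}).
\end{examI}

\begin{remI}
The additional terms in Theorem~\ref{thm:reduction} come from powers of the B\"okstedt class in $\THH_2(\bF_p)$.
In small characteristic the filtration of Theorem~\ref{thm:filtration} need not split (Remark~\ref{rem:nonsplit}), and we do not determine its boundary maps in general.
\end{remI}

\subsection*{Outline}

In Sect.~\ref{sec:weights} we filter the continuous K-theory of a graded ring by weights.
In Sect.~\ref{sec:cones} we combine this with formal excision for the resolution of the cone, and prove Theorems~\ref{thm:filtration} and~\ref{thm:criterion}.
Theorem~\ref{thm:reduction} is proved in Sect.~\ref{sec:reduction}.
Sect.~\ref{sec:murthy} contains the proof of Theorem~\ref{thm:murthy} and further examples, and is independent of Sect.~\ref{sec:reduction}.

\subsection*{Related work}

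The closest earlier result is the computation of the K-theory of cones in characteristic zero by Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW}.
For homogeneous coordinate rings, the first isomorphism in Theorem~\ref{thm:reduction} is theirs, and their formula contains the characteristic zero analogue of Theorem~\ref{thm:murthy}.
Krishna and Srinivas \cite{KS} proved Murthy's conjecture in dimension two over $\overline{\bQ}$, by relating zero-cycles to the thickenings of the exceptional divisor of a resolution.
We know of no earlier counterexample over a perfect field of positive characteristic.

The excision statement we use is the pro-cdh descent theorem of Kerz, Strunk and Tamme \cite{KST}.
The method of Sect.~\ref{sec:weights} is not new.
It goes back to Hesselholt and Madsen \cite{Hesselholt,HM}, and was recast by Speirs \cite{Speirs} in the framework of Nikolaus and Scholze \cite{NS}.
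For tensor algebras, the filtration in Proposition~\ref{prop:continuous} is due to Lindenstrauss and McCarthy \cite{LM}; see also \cite{McCandless}.
We give the argument because we need it to be natural in an arbitrary graded ring.

\subsection*{Notation and conventions}

\begin{itemize}
\item Rings are commutative, and gradings are by integers $t\ge0$, called weights. We write $B_{\ge n}=\bigoplus_{t\ge n}B_t$ and $B_+=B_{\ge1}$.
\item A variety is geometrically connected.
\item $\K$ denotes nonconnective K-theory. A spectrum is $c$-connective if its homotopy groups vanish in degrees $<c$.
\item $\Omega^j_X$ denotes absolute K\"ahler forms, and $\Omega^j_{X/k}$ forms relative to $k$. They agree when $k$ is perfect of characteristic $p$, or a number field.
\end{itemize}

\section{Weights in topological cyclic homology}\label{sec:weights}

\subsection{Graded rings}

\begin{notation}
For a graded ring $B$ there is a natural $\bT$-equivariant decomposition $\THH(B)=\bigoplus_{t\ge0}\THH(B)(t)$, with $\THH(B)(0)=\THH(B_0)$.
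For each prime $p$, the cyclotomic Frobenius is induced by natural equivariant maps
\[ \varphi_p:\THH(B)(t)\to\THH(B)(pt)^{tC_p}. \]
See \cite[App.~A]{AMMN}.
\end{notation}

\begin{rem}\label{rem:formulas}
We recall two standard computations (see \cite{LM} and \cite[Sect.~4]{Raskin}).
Let $A$ be a ring and $M$ an $A$-module, placed in weight $1$.
The spectrum $\THH(A;M^{\otimes t})$, formed with derived tensor powers over $A$, has a $C_t$-action by rotation.
For $M=A$, this is the restriction of the $\bT$-action on $\THH(A)$.
For $t\ge1$, the tensor algebra and the trivial square-zero extension satisfy
\begin{align}
\THH(T_A(M))(t)&\simeq\Ind_{C_t}^{\bT}\THH(A;M^{\otimes t}),\label{eq:tensor}\\
\THH(A\oplus M)(t)&\simeq\Sigma^{-1}\Ind_{C_t}^{\bT}\THH(A;(\Sigma M)^{\otimes t}).\label{eq:sqzero}
\end{align}
Both are $\bT$-equivariant and natural in the pair $(A,M)$.
\end{rem}

\begin{lem}\label{lem:weights}
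Let $B$ be a graded ring, $t\ge1$, and $N=\THH(B)(t)$.
\begin{enumerate}
\item $N$ is connective with $\pi_0N=B_t$. The map $N\to\THH(B/B_{\ge n})(t)$ is invertible for $n>t$.
\item If $B_{\ge n}=0$, then $N$ is $\lfloor t/n\rfloor$-connective.
\item The fibre of $\can:N^{h\bT}\to\prod_p(N^{tC_p})^{h\bT}$ is naturally isomorphic to $\Sigma N_{h\bT}$.
\end{enumerate}
\end{lem}

\begin{proof}
The spectrum $N$ is the realization of a simplicial connective spectrum whose $q$th term is the weight $t$ part of the smash power $B^{\otimes(q+1)}$.
This term only involves $B_0,\dots,B_t$, which gives (i).
If $B_{\ge n}=0$, it vanishes for $(q+1)n\le t$, which gives (ii).

Since $N$ is bounded below, the target in (iii) is the profinite completion of $N^{t\bT}$ by \cite[Lem.~II.4.2]{NS}.
By the norm sequence, it is enough to show that $N^{t\bT}$ is already complete.
The increasing filtration $B_0\subseteq B$ is multiplicative, with associated graded ring the trivial square-zero extension $B_0\oplus B_+$.
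It induces an exhaustive equivariant filtration of $\THH(B)$.
By \eqref{eq:sqzero}, the $m$th graded piece for $m\ge1$ is induced from a bounded below spectrum with $C_m$-action, and lies in weights $\ge m$.
Hence $N^{t\bT}$ is a finite extension of spectra $P^{tC_m}$ with $P$ bounded below.
Each of these is the limit of the spectra $(\tau_{\le n}P)^{tC_m}$ by \cite[Lem.~I.2.6]{NS}.
The homotopy groups of each $(\tau_{\le n}P)^{tC_m}$ are killed by a power of $m$, so the limit is complete.
\end{proof}

\subsection{Continuous K-theory}

\begin{constr}\label{constr:E}
For a graded ring $B$ and $s\ge1$, define
\[ \Fil^sE(B)=\Fib\Big(\prod_{t\ge s}\THH(B)(t)^{h\bT}\xrightarrow{\ \can-\varphi\ }\prod_p\prod_{t\ge s}\big(\THH(B)(t)^{tC_p}\big)^{h\bT}\Big). \]
This makes sense because $\can$ preserves the weight and $\varphi_p$ multiplies it by $p$.
It is a complete decreasing filtration of $E(B):=\Fil^1E(B)$.
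\end{constr}

\begin{prop}\label{prop:continuous}
The following statements hold naturally in the graded ring $B$.
\begin{enumerate}
\item $E(B)\simeq\varprojlim_n\rK(B/B_{\ge n})$.
\item $\gr^tE(B)\simeq\Sigma\THH(B)(t)_{h\bT}$.
\item For $\bQ$-algebras, $E(B)$ is the product of its graded pieces. For $\bF_p$-algebras, it is a product of filtered spectra indexed by the integers $m$ prime to $p$, the $m$th of which carries the weights $mp^r$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $B_{\ge n}=0$.
Then $B_+$ is nilpotent, so $\rK(B)$ is the fibre of $\TC(B)\to\TC(B_0)$ by the Dundas--Goodwillie--McCarthy theorem \cite[Thm.~7.0.0.2]{DGM}.
By \cite[Cor.~II.4.3]{NS}, this is the fibre of
\[ \can-\varphi:N^{h\bT}\to\prod_p(N^{tC_p})^{h\bT},\qquad N=\bigoplus_{t\ge1}\THH(B)(t). \]
By Lemma~\ref{lem:weights}(ii), the sum is also a product.
Homotopy fixed points and the $C_p$-Tate construction commute with products of connective spectra, so $\rK(B)\simeq E(B)$.
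For general $B$, apply this to $B/B_{\ge n}$ and pass to the limit.
In each weight the tower is eventually constant by Lemma~\ref{lem:weights}(i), whence (i).

Since $\varphi$ strictly increases the weight, it vanishes on graded pieces.
Thus (ii) is Lemma~\ref{lem:weights}(iii).
For (iii), note that the $C_\ell$-Tate constructions vanish for every prime $\ell$ invertible in $B$.
In characteristic $p$, the map $\can-\varphi$ therefore only relates weights whose ratio is a power of $p$.
In characteristic zero its target vanishes.
\end{proof}

\subsection{Line bundles}

\begin{constr}\label{constr:Y}
Let $X$ be a quasi-compact separated scheme and $L$ a line bundle.
Put
\[ Y=\Spec_X\Big(\bigoplus_{t\ge0}L^t\Big), \]
and let $Y_n\subseteq Y$ be defined by the ideal $\bigoplus_{t\ge n}L^t$.
Thus $Y_1=X$.
Write $\rK(Y)$ and $\rK(Y_n)$ for the fibres of the restriction maps to $\K(X)$.

Choose a finite affine open cover of $X$ on which $L$ is trivial.
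By Zariski descent, $\rK(Y_n)$ is the finite limit of its values over the intersections $U$ of the members of the cover.
The same finite limit, applied to the graded rings $\bigoplus_tH^0(U,L^t)$, defines $\THH(Y)(t)$ and the filtered spectrum $E(Y)$.
Likewise $\THH(X;L^t)$, with its $C_t$-action, is the limit of the spectra $\THH(\sO(U);L(U)^{\otimes t})$.
\end{constr}

\begin{prop}\label{prop:Y}
We have $E(Y)\simeq\varprojlim_n\rK(Y_n)$ and
\[ \gr^tE(Y)\simeq\Sigma\THH(Y)(t)_{h\bT}\simeq\Sigma\THH(X;L^t)_{hC_t}. \]
The splittings of Proposition~\ref{prop:continuous}\textup{(iii)} hold for $E(Y)$.
\end{prop}

\begin{proof}
The symmetric algebra of an invertible module is its tensor algebra.
Over each $U$ the claims therefore follow from Proposition~\ref{prop:continuous} and \eqref{eq:tensor}.
All the functors involved commute with finite limits.
\end{proof}

\section{K-theory of cones}\label{sec:cones}

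\subsection{Formal excision}

Let $X$, $L$ and $R$ be as in Theorem~\ref{thm:filtration}, and let $Y$ be as in Construction~\ref{constr:Y}.
Since $L$ is ample, $R$ is finitely generated over the noetherian ring $R_0$.

\begin{lem}\label{lem:square}
There is a fibre sequence $\rK(R)\to E(R)\to E(Y)$, in which the second map is induced by the restriction maps $R\to\bigoplus_tH^0(U,L^t)$.
\end{lem}

\begin{proof}
The morphism $Y\to X\times_{R_0}\Spec(R)$ is finite, because $L^t$ is globally generated for $t\gg0$.
So $\pi:Y\to\Spec(R)$ is proper.
For homogeneous $f\in R_+$, the open subscheme $X_f$ is affine, and $Y_f$ is the spectrum of $\bigoplus_{t\in\bZ}H^0(X_f,L^t)=R[1/f]$.
Hence $\pi$ is an isomorphism away from $Z=V(R_+)$.
The support of $\pi^{-1}(Z)$ is $Y_1$.

The theorem \cite[Thm.~A]{KST} applies to any proper morphism $\pi:Y\to S$ of noetherian schemes which is an isomorphism away from a closed subscheme $Z\subseteq S$.
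It says that K-theory takes the square formed by $S$, $Y$ and the infinitesimal thickenings of $Z$ and $\pi^{-1}(Z)$ to a weakly cartesian square of pro-spectra.
In our case the two systems of thickenings are cofinal with $\{\Spec(R/R_{\ge n})\}_n$ and $\{Y_n\}_n$.
In the limit we obtain a cartesian square
\[ \begin{tikzcd}
\K(R)\ar{r}\ar{d}&\varprojlim_n\K(R/R_{\ge n})\ar{d}\\
\K(Y)\ar{r}&\varprojlim_n\K(Y_n).
\end{tikzcd} \]
It maps to the cartesian square whose rows are the identities of $\K(R_0)$ and $\K(X)$.
So it stays cartesian when $\K$ is replaced by $\rK$.
Now $\rK(Y)=0$ by homotopy invariance, as $Y$ is a line bundle over a regular noetherian scheme.
Propositions~\ref{prop:continuous}(i) and~\ref{prop:Y} identify the right-hand column.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filtration}]
The map $E(R)\to E(Y)$ is induced by homomorphisms of graded rings, so it respects the filtrations and the splittings.
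Put
\[ \Fil^s\rK(R)=\Fib\big(\Fil^sE(R)\to\Fil^sE(Y)\big). \]
By Lemma~\ref{lem:square} this is a complete filtration of $\rK(R)$.
Its $t$th graded piece is the fibre of $\Sigma\THH(R)(t)_{h\bT}\to\Sigma\THH(X;L^t)_{hC_t}$, which is the cofibre in the statement.
\end{proof}

\begin{rem}\label{rem:complete}
A complete filtered spectrum with $c$-connective graded pieces is $c$-connective.
Indeed, it is the limit of a tower of $c$-connective spectra whose transition maps are surjective on $\pi_c$.
\end{rem}

\subsection{The graded pieces}

For the rest of this section, $X$ is a smooth projective variety over a field $k$.
We abbreviate $G_t=\gr^t\rK(R)$.

\begin{constr}\label{constr:ss}
Let $A$ be a smooth $k$-algebra.
The Hochschild--Kostant--Rosenberg theorem gives $\HH_*(A/k)=\Omega^*_{A/k}$, and also $\THH_*(A)=\Omega^*_A$ in characteristic zero.
In characteristic $p$, the natural map
\[ \Omega^*_A\otimes\bF_p[\sigma]\to\THH_*(A) \]
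is an isomorphism, where $\sigma$ is B\"okstedt's generator of $\THH_2(\bF_p)$.
This is \cite[Thm.~B]{Hesselholt} for smooth $\bF_p$-algebras, and $A$ is a filtered colimit of those.
For a line bundle $M$, the affine cover of Construction~\ref{constr:Y} therefore gives spectral sequences
\begin{align}
E_2^{q,m}=H^q(X,\Omega^m_{X/k}\otimes M)&\Rightarrow\HH_{m-q}(X/k;M),\label{eq:ssHH}\\
E_2^{q,m}=\bigoplus_{j+2b=m}H^q(X,\Omega^j_X\otimes M)\,\sigma^b&\Rightarrow\THH_{m-q}(X;M),\label{eq:ssTHH}
\end{align}
with differentials $d_r:E_r^{q,m}\to E_r^{q+r,m+r-1}$.
In characteristic zero only $b=0$ occurs.

For $M=L^t$, the group $C_t$ acts trivially on the $E_2$-page of \eqref{eq:ssTHH}.
Indeed, on an affine open where $L$ is trivial, the action extends to the connected group $\bT$ (Remark~\ref{rem:formulas}).
\end{constr}

\begin{defn}
For $i<0$, put $\rTHH_i(X;M)=\THH_i(X;M)$.
Let $\rTHH_0(X;M)$ be the kernel of the edge map $\THH_0(X;M)\to H^0(X,M)$.
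Define $\rHH_i(X/k;M)$ for $i\le0$ in the same way.
Thus $M$ is negligible if and only if $\rHH_i(X/k;M)=0$ for all $i\le0$.
\end{defn}

\begin{lem}\label{lem:negligible}\leavevmode
\begin{enumerate}
\item $\THH(X;M)$ is connective if and only if $\HH(X/k;M)$ is, and in that case $\rTHH_0(X;M)\simeq\rHH_0(X/k;M)$.
\item If $H^q(X,\Omega^j_{X/k}\otimes M)=0$ for all $q\ge\max(j,1)$, then $M$ is negligible. In particular, $L^t$ is negligible for $t\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
The spectrum $\THH(X;M)$ is a bounded below module over the connective ring spectrum $\THH(k)$, and $\HH(X/k;M)$ is its base change to $\pi_0\THH(k)=k$.
So the two have the same lowest nonzero homotopy group, compatibly with restriction to affine opens.
This proves (i).
Claim (ii) follows from \eqref{eq:ssHH} and Serre vanishing.
\end{proof}

\begin{lem}\label{lem:pieces}
Let $t\ge1$.
\begin{enumerate}
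\item The map $R_t=\pi_0(\THH(R)(t)_{h\bT})\to\pi_0(\THH(X;L^t)_{hC_t})$ is injective, and $\pi_0G_t$ is isomorphic to the kernel of the edge map $\pi_0(\THH(X;L^t)_{hC_t})\to H^0(X,L^t)$.
\item If $\THH(X;L^t)$ is $c$-connective for some $c\le0$, then so is $G_t$.
\item If $L^t$ is negligible, then $G_t$ is $1$-connective.
\item If $t$ is invertible in $k$, then $\pi_iG_t\simeq\rTHH_i(X;L^t)$ for all $i\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
The spectrum $\THH(R)(t)_{h\bT}$ is connective, which gives (ii).
It also shows that $\pi_iG_t=\pi_i(\THH(X;L^t)_{hC_t})$ for $i<0$, and that $\pi_0G_t$ is the cokernel of the first map in (i).
After restriction to an affine open $U$, that map becomes the restriction map $R_t\to H^0(U,L^t)$, by Lemma~\ref{lem:weights}(i).
Its composite with the edge map is therefore bijective, and (i) follows.

If $L^t$ is negligible, then $\THH(X;L^t)$ is connective with injective edge map, by Lemma~\ref{lem:negligible}(i).
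The edge map is then also injective on $\pi_0(\THH(X;L^t)_{hC_t})$, which is a quotient of $\THH_0(X;L^t)$.
So (iii) follows from (i) and (ii).

By Construction~\ref{constr:ss}, $C_t$ acts unipotently on $\THH_*(X;L^t)$.
If $t$ is invertible in $k$, these groups are $\bZ[1/t]$-modules, so the action is trivial.
Then $\THH(X;L^t)\to\THH(X;L^t)_{hC_t}$ is invertible, whence (iv).
\end{proof}

\subsection{Nonpositive K-groups}

\begin{prop}\label{prop:tame}
Assume that $L^t$ is negligible for every $t\ge1$ which is zero in $k$.
Then for all $i\le0$,
\[ \rK_i(R)\simeq\bigoplus_{t\ge1}\rTHH_i(X;L^t). \]
\end{prop}

\begin{proof}
By Theorem~\ref{thm:filtration}, $\rK(R)$ is a product indexed by the integers $m\ge1$ invertible in $k$.
The $m$th factor maps to $G_m$.
The fibre of this map is zero in characteristic zero, and has graded pieces $G_{mp^r}$ with $r\ge1$ in characteristic $p$.
By Lemma~\ref{lem:pieces}(iii) and Remark~\ref{rem:complete}, the fibre is $1$-connective.
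So Lemma~\ref{lem:pieces}(iv) gives $\rK_i(R)\simeq\prod_m\rTHH_i(X;L^m)$ for $i\le0$.
By Lemma~\ref{lem:negligible}, the groups $\rTHH_i(X;L^t)$ vanish for $t\gg0$, and also when $t$ is zero in $k$.
\end{proof}

In the lowest degree, the first graded piece survives with no assumption on the characteristic.

\begin{prop}\label{prop:lowest}
Let $c\le0$, and assume that $\THH(X;L^t)$ is $c$-connective for all $t\ge1$.
Then $\rK_c(R)$ surjects onto $\rTHH_c(X;L)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pieces}(ii) and Remark~\ref{rem:complete}, $\Fil^2\rK(R)$ is $c$-connective.
So $\rK_c(R)\to\pi_cG_1$ is surjective, and we conclude by Lemma~\ref{lem:pieces}(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If (ii) holds, then (i) follows from Proposition~\ref{prop:tame} applied to each $L^t$, together with Lemma~\ref{lem:negligible}(i).

Assume (i).
By \eqref{eq:ssTHH}, all the spectra $\THH(X;L^t)$ are $(-\dim X)$-connective.
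Let $c\le0$ be maximal such that they are all $c$-connective.
Proposition~\ref{prop:lowest}, applied to $L^t$, shows that $\rTHH_c(X;L^t)=0$ for every $t$.
If $c<0$, this contradicts maximality.
So $c=0$, and each $L^t$ is negligible by Lemma~\ref{lem:negligible}(i).
\end{proof}

\begin{rem}\label{rem:nonsplit}
Let $X$ be a curve over an algebraically closed field of characteristic $p$, with $H^1(X,L^p)\ne0$.
Then \eqref{eq:ssTHH} and Lemma~\ref{lem:pieces}(i) give $\pi_0G_p\simeq H_1(C_p,H^1(X,L^p))\ne0$.
On the other hand, $\rK_0(R)=0$ by \cite{Srinivas}.
So the weight filtration does not split in general.
\end{rem}

\section{Reduction modulo \texorpdfstring{$p$}{p}}\label{sec:reduction}

\subsection{Degeneration}

Let $X$ be a smooth projective variety of dimension $n$ over a number field $F$, and let $L$ be ample.

\begin{constr}\label{constr:model}
Extend $(X,L)$ to a smooth projective scheme $\sX$ over $O=O_F[1/N]$, with an ample line bundle $\sL$.
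By Serre vanishing there is a $t_0$ such that $H^q(\sX,\Omega^j_{\sX/O}\otimes\sL^t)=0$ for all $q\ge1$, all $j$ and all $t\ge t_0$.
After enlarging $N$, we may assume:
\begin{enumerate}
\item $O$ is \'etale over $\bZ$, and every prime $\le\max(t_0,n+1)$ divides $N$.
\item The $O$-modules $H^q(\sX,\Omega^j_{\sX/O}\otimes\sL^t)$ are projective for all $q$, $j$ and $t\ge1$. Their formation then commutes with base change.
\end{enumerate}
For (ii), note that these modules are torsion-free for $q=0$, and that only finitely many of the others are nonzero.
\end{constr}

\begin{lem}\label{lem:degeneration}
For every $t\ge1$ and every maximal ideal $\fp\subset O$, the spectral sequences \eqref{eq:ssTHH} for $(X,L^t)$ and for $(X_\fp,L_\fp^t)$ degenerate at $E_2$.
\end{lem}

\begin{proof}
In characteristic zero, the Hochschild complex of $X$ is isomorphic to $\bigoplus_j\Omega^j_{X/F}[j]$ in the derived category of $\sO_X$-modules \cite{Yekutieli}.
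This gives the claim for $(X,L^t)$.

The nonzero higher homotopy groups of $\THH(\bZ)$ are the groups $\THH_{2a-1}(\bZ)=\bZ/a$ \cite{Bokstedt}.
By condition (i) above, it follows that $\THH_m(A)=\HH_m(A/\bZ)=\Omega^m_{A/O}$ for smooth $O$-algebras $A$ and $m\le2n$.
So the descent spectral sequence for $\THH(\sX;\sL^t)$ has
\[ E_2^{q,m}=H^q(\sX,\Omega^m_{\sX/O}\otimes\sL^t)\qquad\text{for }m\le2n. \]
Moreover $E_2^{q,m}=0$ for $q>n$ and all $m$, since the homotopy sheaves are quasi-coherent.
A nonzero differential with source in a row $m\le n$ must thus have $r\le n$.
Its target lies in a row $<2n$, and hence in a row $\le n$.
These rows are torsion-free, and the spectral sequence degenerates rationally.
By induction on $r$, all classes in the rows $m\le n$ are permanent cycles.

Now map to the spectral sequence for $(X_\fp,L_\fp^t)$.
By condition (ii), the images of these classes fill out the summands with $b=0$.
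The differentials are $\sigma$-linear, so they all vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\fp\subset O$ be a maximal ideal, of residue characteristic $p$.
Since $p>t_0$, the bundle $L_\fp^t$ is negligible whenever $p$ divides $t$, by Lemma~\ref{lem:negligible}(ii).
Thus Proposition~\ref{prop:tame} applies to $X_\fp$, as well as to $X$.
By Lemma~\ref{lem:degeneration}, for $i\le0$ the $k(\fp)$-vector space $\rTHH_i(X_\fp;L_\fp^t)$ has a filtration with graded pieces
\[ \bigoplus_{b\ge0}H^q(X_\fp,\Omega^{q+i-2b}_{X_\fp}\otimes L_\fp^t)\,\sigma^b,\qquad q\ge1. \]
The same holds for $X$, with $b=0$ only.
By Construction~\ref{constr:model}(ii), the cohomology groups have the same dimensions for $X_\fp$ as for $X$.
Summing over $t$ gives both formulas.
\end{proof}

\subsection{Canonical rings}

\begin{exam}\label{exam:ball}
Suppose that $L=\omega_X$ is ample and $n\ge2$ is even.
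Then $h_{-n}\ge\dim H^n(X,\omega_X)=1$.
So the canonical ring of $X_\fp$ has $\rK_0\ne0$ for almost all $\fp$.

Suppose in addition that $X(\bC)$ is a compact quotient of the two-dimensional complex ball.
Such surfaces satisfy $H^1(X,T_X)=0$ by Calabi and Vesentini \cite{CV}, and hence descend to number fields.
Serre duality gives $H^1(X,\Omega^1_X\otimes\omega_X)=0$.
The bundle $\Omega^1_X$ is Griffiths positive, so $\Omega^1_X\otimes\omega_X$ is Nakano positive \cite{DS}.
Nakano vanishing then gives $H^1(X,\Omega^1_X\otimes\omega_X^t)=0$ for $t\ge2$.
Finally $H^2(X,\omega_X^t)=0$ for $t\ge2$.
Hence $h_0=0$ and $h_{-2}=1$.
The canonical ring of $X$ has $\K_0=\bZ$, while that of $X_\fp$ has $\K_0\simeq\bZ\oplus k(\fp)$ for almost all $\fp$.
\end{exam}

\section{Murthy's conjecture}\label{sec:murthy}

\subsection{Surfaces in \texorpdfstring{$\bP^3$}{P3}}

In this section $\Omega^j$ stands for $\Omega^j_{X/k}$, and $\Omega^j_\bP$ for forms on projective space relative to $k$.
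For a smooth hypersurface $X\subset\bP=\bP^{n+1}_k$ of degree $e$, we will use the exact sequences
\begin{gather}
0\to\Omega^j_\bP(s-e)\to\Omega^j_\bP(s)\to\Omega^j_\bP|_X(s)\to0,\label{eq:restrict}\\
0\to\Omega^{j-1}(s-e)\to\Omega^j_\bP|_X(s)\to\Omega^j(s)\to0.\label{eq:conormal}
\end{gather}
We also use Bott's formula.
It says that $H^q(\bP,\Omega^j_\bP(s))$ vanishes unless $q=0$ and $s>j$, or $q=j$ and $s=0$, or $q=n+1$ and $s<j-n-1$.

Let $X=V(f)\subset\bP^3_k$ be a smooth surface of degree $e\ge3$, and $L=\sO(1)$.
Then $R(X,L)$ is the ring $R=k[x_0,\dots,x_3]/(f)$, a normal graded domain of dimension $3$.
Let $J$ be the quotient of $R$ by the partial derivatives of $f$.

\begin{lem}\label{lem:surface}
Let $t\ge1$.
\begin{enumerate}
\item For $t\ne e$, the map $H^0(\bP^3,\Omega^1_\bP(t))\to H^0(X,\Omega^1(t))$ is surjective. In particular $H^0(X,\Omega^1(1))=0$.
\item The groups $H^1(X,\sO(t))$, $H^1(X,\Omega^2(t))$, $H^2(X,\Omega^1(t))$ and $H^2(X,\Omega^2(t))$ vanish.
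\item $H^2(X,\sO(t))$ is dual to $R_{e-4-t}$, and $H^1(X,\Omega^1(t))$ is dual to $J_{2e-4-t}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Omega^2\simeq\sO(e-4)$, and $H^1(X,\sO(s))=0$ for all $s$.
Claim (i) follows from \eqref{eq:restrict} and \eqref{eq:conormal}.
It implies that $H^0(X,\Omega^1(-t))=0$.
Serre duality now gives (ii) and the first half of (iii).

The Euler sequence $0\to\Omega^1_\bP|_X(t)\to\sO(t-1)^4\to\sO(t)\to0$ is exact on global sections.
So $H^1(X,\Omega^1_\bP|_X(t))=0$, and $H^2(X,\Omega^1_\bP|_X(t))$ injects into $H^2(X,\sO(t-1))^4$.
By \eqref{eq:conormal}, $H^1(X,\Omega^1(t))$ is then the kernel of the map
\[ H^2(X,\sO(t-e))\to H^2(X,\sO(t-1))^4 \]
given by the partial derivatives of $f$.
The dual map $R_{e-3-t}^4\to R_{2e-4-t}$ has cokernel $J_{2e-4-t}$.
\end{proof}

\subsection{Cubic surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:murthy}]
Let $e=3$.
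By Lemma~\ref{lem:surface}, the only nonzero groups $H^q(X,\Omega^j(t))$ with $q,t\ge1$ are
\[ H^1(X,\Omega^1(1))\simeq k^4,\qquad H^1(X,\Omega^1(2))\simeq k. \]
They can neither support nor receive a differential in \eqref{eq:ssHH}.
By Lemma~\ref{lem:negligible}, every $\THH(X;L^t)$ is therefore connective, $L^t$ is negligible for $t\ge3$, and
\[ \rTHH_0(X;L)\simeq k^4,\qquad\rTHH_0(X;L^2)\simeq k. \]
If $p\ne2$, Proposition~\ref{prop:tame} gives (i).
For any $p$, Proposition~\ref{prop:lowest} gives a surjection $\rK_0(R)\to k^4$.

Now let $k$ be perfect of characteristic $2$.
Since $\Fil^3\rK(R)$ is $1$-connective, there is an exact sequence
\[ \pi_1G_1\to\pi_0G_2\to\rK_0(R)\to\pi_0G_1\to0. \]
For $M=L$, the terms of total degree $1$ in \eqref{eq:ssTHH} are
\[ H^0(X,\Omega^1(1)),\quad H^1(X,\Omega^2(1)),\quad H^1(X,\sO(1))\,\sigma,\quad H^2(X,\Omega^1(1))\,\sigma. \]
They vanish by Lemma~\ref{lem:surface}, so $\THH_1(X;L)=0$.
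With the injectivity in Lemma~\ref{lem:pieces}(i), this gives $\pi_1G_1=0$.

It remains to show that $\pi_0G_2\simeq k$.
By Lemma~\ref{lem:pieces}(i), it is enough that $C_2$ act trivially on $\THH_0(X;L^2)$.
It acts trivially on the subgroup $\rTHH_0(X;L^2)$, which is a single term of \eqref{eq:ssTHH}.
By Bott's formula, the edge map identifies $\THH_0(\bP^3;\sO(2))$ with $H^0(\bP^3,\sO(2))=R_2$, so $C_2$ acts trivially on this group as well.
Its image in $\THH_0(X;L^2)$ is a complement to $\rTHH_0(X;L^2)$.
This proves (ii).

Smooth cubic surfaces exist over every field: take $x^3+y^3+z^3+w^3$ if $p\ne3$, and $x^2y+y^2z+z^2w+w^2x$ if $p=3$.
For $d\ge3$, the ring $R[u_1,\dots,u_{d-3}]$ is a normal graded domain of dimension $d$.
It retracts onto $R$, so its $\rK_0$ is nonzero.
\end{proof}

\subsection{Further examples}

\begin{exam}[Surfaces of higher degree]
Let $X\subset\bP^3_k$ be a smooth surface of degree $e\ge3$, over a perfect field of characteristic $p>2e-4$.
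Then $\rK_0(R)\simeq k^\nu$, where
\[ \nu=\sum_{a<2e-4}\dim J_a+\binom{e-1}{4}. \]
Indeed, Proposition~\ref{prop:tame} applies by Lemma~\ref{lem:surface}.
The terms of \eqref{eq:ssTHH} that contribute to $\rTHH_0(X;L^t)$ are $H^1(X,\Omega^1(t))$ and $H^2(X,\sO(t))\,\sigma$.
The only differential that could affect them goes from $H^0(X,\Omega^1(t))$ to the second term, which is zero unless $t\le e-4$.
In that range the source comes from $\bP^3$ by Lemma~\ref{lem:surface}(i), and on $\bP^3$ the target vanishes.
So the differential is zero, and summing over $t$ gives the formula.

For quartics $\nu=31$, and for quintics $\nu=107$.
For a quintic over a number field, the dimension is $106$.
\end{exam}

\begin{exam}[Factorial rings]\label{exam:factorial}
Let $X\subset\bP^5_k$ be a smooth cubic fourfold over any field.
Its homogeneous coordinate ring $R$ is factorial, by the Grothendieck--Lefschetz theorem.
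We claim that $\rK_0(R)\ne0$.

First, $H^q(X,\Omega^j(t))=0$ for $q>j$ and $t\ge1$.
For $q+j>4$ this is dual to the vanishing of $H^a(X,\Omega^b(-t))$ for $a+b<4$, which follows from \eqref{eq:restrict} and \eqref{eq:conormal} by induction on $b$.
For $j=0$ it is clear.
For $j=1$ and $q=2,3$, the group injects into $H^{q+1}(X,\sO(t-3))=0$.
By Lemma~\ref{lem:negligible}(i), all the spectra $\THH(X;L^t)$ are thus connective.

The same sequences and the Euler sequence give
\[ H^2(X,\Omega^2(1))\simeq H^3(X,\Omega^1(-2))\simeq\ker\big(H^4(X,\sO(-5))\to H^4(X,\sO(-3))^6\big). \]
This group has dimension at least $21-6=15$.
It survives in \eqref{eq:ssHH}, because $H^0(X,\Omega^1(1))=0$ and the terms of negative total degree vanish.
The claim now follows from Lemma~\ref{lem:negligible}(i) and Proposition~\ref{prop:lowest}.
\end{exam}

\begin{exam}[Imperfect fields]\label{exam:imperfect}
Let $k$ be a field of characteristic $p$, and let $X$ be a smooth plane quartic over $k$ which is defined over $\bF_p$.
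One may take the Fermat quartic for $p\ne2$ and the Klein quartic for $p=2$.
Here $L=\sO(1)$ is the canonical bundle, and $L^t$ is negligible for $t\ge2$.
Since $\Omega^1_X\simeq\Omega^1_{X/k}\oplus(\sO_X\otimes_k\Omega^1_k)$, Proposition~\ref{prop:tame} gives
\[ \rK_0(R)\simeq H^1(X,\Omega^1_X\otimes L)\simeq\Omega^1_k. \]
This is nonzero exactly when $k$ is imperfect.
The same mechanism, with $\Omega^1_\bC$ in place of $\Omega^1_k$, underlies the complex examples of \cite{Srinivas}.
\end{exam}

\end{document}
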